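\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\Hilb}{\mathcal{H}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\op}{\operatorname}

\begin{document}

\title{Analytic Berezin-Toeplitz operators\\ on symplectic manifolds}
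\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the analytic Berezin-Toeplitz calculus from K\"ahler manifolds to all
compact prequantized analytic symplectic manifolds, and to all their isolated
Landau levels. The spectral projectors are described up to an exponentially
small error, and the corresponding Toeplitz operators form an algebra. For
ground levels these operators are exactly the ones with an analytic multiplier.
An example shows that this last property fails for higher levels.
\end{abstract}

\section{Introduction}

The Bergman kernel of a positive line bundle with an analytic metric is known up
to an exponentially small error since the work of Rouby, Sj\"ostrand and
V\~u Ng\d{o}c \cite{RSV}. Other proofs are given in \cite{Del,Ch,HX,DHS}, and a
Gevrey version in \cite{XX}. The corresponding operator calculus is due to
Deleporte \cite{Del} and Charles \cite{Ch}. The main theorem of \cite{Ch} states
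that the Toeplitz operators whose multiplier is an analytic symbol form an
algebra, and characterizes them by their Schwartz kernels. All these works
require an integrable complex structure.

On a general symplectic manifold, holomorphic sections are replaced by a cluster
of eigensections of a magnetic Laplacian \cite{GU,FT}. Here the theory is
developed modulo $\bigo(k^{-\infty})$: see \cite{DLM,MM,ILMM} for the first
cluster and \cite{ChL,ChS,Ko1,Ko2} for the others. Away from the diagonal, the
known bounds on the projectors decay like $e^{-c\sqrt k\, d(x,y)}$
\cite{KMM,Ko1,Fa}. The purpose of this paper is to establish the analytic theory
in this generality.

Two expansions illustrate the result. Let $(M,\om)$ be a compact almost K\"ahler
manifold of dimension $2n$ with a prequantum bundle $L$. Let $\Pi_k$ be the
projector onto the first cluster of the Bochner Laplacian of $L^k$, and set
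$T_k(f)=\Pi_kf\Pi_k$. By \cite{MM,ILMM}, for every fixed $N$,
\begin{align*}
\Pi_k(x,x)&=\Bigl(\frac k{2\pi}\Bigr)^n\sum_{\ell=0}^Nk^{-\ell}\rho_\ell(x)+\bigo(k^{n-N-1}),\\
T_k(f)T_k(f')&=\sum_{\ell=0}^Nk^{-\ell}T_k(f_\ell)+\bigo(k^{-N-1}).
\end{align*}
We will show that when the data are analytic, one may take $N=\lfloor\ep k\rfloor$
with $\ep$ small, and both remainders then become $\bigo(e^{-k/C})$.

Here is the general setting, in which \emph{all data are real analytic}. Let
$(M,g)$ be a compact connected Riemannian manifold of dimension $2n$. Let $L$ and
$A$ be a Hermitian line bundle and a Hermitian vector bundle over $M$, with
unitary connections, and let $V,V'$ be Hermitian endomorphisms of $A$. We assume
that the curvature $-i\om$ of $L$ is non-degenerate, and we integrate with respect
to the Liouville measure $\mu$. On sections of $L^k\otimes A$, consider
$$H_k=\tfrac1{2k}\nabla^*\nabla+V+k^{-1}V'.$$
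Write $\om=g(\mathsf B\,\cdot,\cdot)$, and let $\pm iB_1(y),\dots,\pm iB_n(y)$ be
the eigenvalues of $\mathsf B_y$, with $B_j>0$. The Landau levels at $y$ are the
elements of
\begin{equation}\label{eq:Sigma}
\Sigma_y=\Bigl\{\sum_jB_j(y)\bigl(\al_j+\tfrac12\bigr)+\nu\ ;\ \al\in\N^n,\ \nu\in\op{sp}V(y)\Bigr\}.
\end{equation}
Let $I$ be a compact interval which meets the closed set $\Sigma=\bigcup_y\Sigma_y$
and whose endpoints are not in $\Sigma$. Let $\Pi_k=1_I(H_k)$, let $\Hilb_k$ be its
range, and set $T_k(f)=\Pi_kf\Pi_k$. Denote by $m$ the largest $|\al|$ for which a
number \eqref{eq:Sigma} lies in $I$ for some $y$. When $m=0$ we speak of a
\emph{ground level}. In that case the spectral subspaces of
$\frac12\sum B_j(y)+V(y)$ for $I$ form an analytic subbundle $F$ of $A$.

Following \cite{BK,Sj}, an \emph{analytic symbol of order $p$} is a formal series
$s=\sum_{\ell\geq-p}\hbar^\ell s_\ell$ such that every point has a complex
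neighborhood on which all the $s_\ell$ extend holomorphically, with
$|s_\ell|\leq C^{|\ell|+1}|\ell|!$. For $\ep>0$ small enough we put
$$s(\ep,k)=\sum_{\ell\leq\ep k}k^{-\ell}s_\ell .$$
Proposition \ref{prop:E} associates with $L$ and $g$ an analytic section $E$ of
$L\boxtimes\overline L$ near the diagonal of $M^2$. It satisfies $E(x,x)=1$ and
$|E(x,y)|\leq e^{-d(x,y)^2/C}$.

\begin{dfn}\label{def:A}
A family $(S_k)$ of operators on $L^2(M,L^k\otimes A)$ belongs to $\A^p$ if its
Schwartz kernels satisfy the following two conditions as $k\to\infty$.
\begin{enumerate}
\item[i.] On each compact set $K$ disjoint from the diagonal,
$S_k(x,y)=\bigo(e^{-k/C_K})$.
\item[ii.] For some analytic symbol $s$ of order $p$ with values in
$\op{Hom}(A_y,A_x)$, we have uniformly on a neighborhood of the diagonal
$$S_k(x,y)=\Bigl(\frac k{2\pi}\Bigr)^nE^k(x,y)\,s(\ep,k)(x,y)+\bigo(e^{-k/C}).$$
\end{enumerate}
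We denote by $\T^p$ the set of $(S_k)\in\A^p$ such that $S_k=\Pi_kS_k\Pi_k$. The
elements of $\T=\bigcup_p\T^p$ are the \emph{analytic Berezin-Toeplitz operators}.
\end{dfn}

\begin{thm}\label{th:proj}
The family $(\Pi_k)$ belongs to $\A^m$. Moreover, on all of $M^2$,
$$|\Pi_k(x,y)|\leq Ck^ne^{-k\,d(x,y)^2/C}.$$
\end{thm}

\begin{thm}\label{th:main}$ $
\begin{enumerate}
\item $\T$ is an algebra with unit $(\Pi_k)$, stable under adjoints. It contains
$(H_k\Pi_k)$, and $(T_k(f(\ep,k)))$ for every analytic symbol $f$ with values in
$\op{End}A$.
\item Assume $m=0$. Then $\T^0$ is a subalgebra containing $(H_k\Pi_k)$. A family
$(S_k)\in\prod_k\op{End}\Hilb_k$ belongs to $\T^0$ if and only if
$$S_k=T_k(f(\ep,k))+\bigo(e^{-k/C})$$
in operator norm, for an analytic symbol $f$ of order $0$ with values in
$\op{End}F$. This symbol is unique.
\item The assumption $m=0$ cannot be removed. For the level $m=1$ of a flat
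two-dimensional torus, there are analytic functions $f,f'$ such that
$T_k(f)T_k(f')$ is not of the form $T_k(s(\ep,k))+\bigo(k^{-\infty})$ for any
analytic symbol $s$.
\end{enumerate}
\end{thm}

The method also gives a localization result, which needs no gap in $\Sigma$.

\begin{thm}\label{th:loc}
For all $\Lambda,\eta>0$ there exists $C$ with the following property. If
$H_k\psi=\la\psi$ with $\|\psi\|=1$ and $|\la|\leq\Lambda$, then
$|\psi(y)|\leq Ce^{-k/C}$ at every $y$ such that $\op{dist}(\la,\Sigma_y)\geq\eta$.
\end{thm}

\begin{rmk}$ $
\begin{enumerate}
\item In the K\"ahler case, $k^{-1}\bar\partial^*\bar\partial$ has the form $H_k$
with $V=-n/2$. For $I=[-\frac12,\frac12]$ and $k$ large, $\Hilb_k$ is the space of
holomorphic sections and $m=0$. The section $E$ is the one used in \cite{Ch}, and
the symbols of elements of $\T$ are holomorphic in $(x,\bar y)$ because their
kernels are. So Theorem \ref{th:main} contains \cite[Theorem 1.1]{Ch}.
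\item The first cluster of the Bochner Laplacian of an almost K\"ahler manifold
is a ground level. So is the kernel of the spin-c Dirac operator, by the
Lichnerowicz formula and the spectral gap of \cite{MM02}. To our knowledge,
Theorems \ref{th:proj} and \ref{th:main} are new in both cases when the almost
complex structure is not integrable.
\item The third assertion of Theorem \ref{th:main} has no smooth counterpart: in
that example, smooth multipliers give an algebra modulo $\bigo(k^{-\infty})$
\cite{ChL,Ko2}.
\item For smooth data, Kordyukov \cite{Ko3} proved a localization as in Theorem
\ref{th:loc} with the rate $e^{-c\sqrt k}$. The rate $e^{-ck}$ was obtained in
\cite{GRV} at the bottom of an analytic magnetic well in the plane. For smooth
metrics, exponential decay of $\Pi_k$ can fail even in the K\"ahler case \cite{Chr}.
\end{enumerate}
\end{rmk}

Without a complex structure there is no potential to polarize and no explicit
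product formula. We start instead from the rescaled perturbation series for the
resolvent, as in \cite{DLM,MM}, and we write it in Darboux charts, as in
\cite{Ko1}. In these charts the connection of $L$ is exactly the model one, so
the $r$-th perturbation costs only $r$ factors of the position variable. On
Hermite functions of degree $d$, each factor has size $\sqrt d$. The $r$-th term
of the series is therefore bounded by $C^{r+1}r^{r/2}$, and the series, which is
in powers of $k^{-1/2}$, can be summed up to $r=\ep k$. This is our main estimate.

The section $E$ comes from a stable manifold. Phases of this kind are classical
in the smooth theory \cite{MS,BG,BS}, and the analytic regularity of operators
with symplectic double characteristics goes back to \cite{Me,Sj83}. After
division by $E^k$, the series could still contain arbitrarily large powers of
$k$. We exclude them by counting degrees in $z$ and $\bar z$.

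Section \ref{sec:local} contains the main estimate and the proof of Theorem
\ref{th:loc}. Theorem \ref{th:proj} is proved in Section \ref{sec:proj}. The
first assertion of Theorem \ref{th:main} is proved in Section \ref{sec:alg}, and
the other two in Section \ref{sec:mult}. The appendix states the two facts on
analytic symbols that we use.

\section{Local calculus}\label{sec:local}

We call a quantity \emph{negligible} if it is $\bigo(e^{-k/C})$ for some $C>0$.
The constants $C$ may change from line to line.

\subsection{Normal charts}

On $\R^{2n}=\C^n$ we use coordinates $z_j$, the norm $|X|^2=\sum|z_j|^2$, the form
$\om_0=i\sum dz_j\wedge d\bar z_j$ and its Liouville measure. Set
$$a_j=\partial_{\bar z_j}+\tfrac12z_j,\quad a_j^*=-\partial_{z_j}+\tfrac12\bar z_j,\quad
b_j=\partial_{z_j}+\tfrac12\bar z_j,\quad b_j^*=-\partial_{\bar z_j}+\tfrac12z_j .$$
These are two commuting systems of annihilation and creation operators, and
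$z_j=a_j+b_j^*$. With $\Om=e^{-|X|^2/2}$, the Hermite functions
$$h_{\al\be}=\bigl((2\pi)^n\al!\be!\bigr)^{-1/2}(a^*)^\al(b^*)^\be\Om$$
form an orthonormal basis of $L^2$. The polynomial $\Om^{-1}h_{\al\be}$ has degree
$|\al|$ in $\bar z$ and $|\be|$ in $z$. The operator $\mathcal N=\sum a_j^*a_j$
multiplies $h_{\al\be}$ by $|\al|$.

Let $\Pol_d$ be the space of polynomials of degree at most $d$ times $\Om$, with
scalar, vector or matrix values according to the context. Multiplication by $z_j$
or $\bar z_j$ maps $\Pol_d$ to $\Pol_{d+1}$ with norm at most $2\sqrt{d+1}$. We
write $D^J$ for a word of length $|J|$ in the operators $a_j,a_j^*$.

Let $U\subset M$ be the domain of an analytic Darboux chart, over which $A$ has an
analytic unitary frame. The complex structure
$\mathsf j_y=\mathsf B_y(-\mathsf B_y^2)^{-1/2}$ is analytic in $y$ and compatible
with $\om$ and $g$. Shrinking $U$, the Gram-Schmidt process gives linear
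symplectic maps $G_y:\C^n\to T_yM$, analytic in $y$, which carry $i$ to
$\mathsf j_y$. The \emph{normal chart} at $y$ is $\kappa_y(v)=y+G_yv$. We
trivialize $L$ by parallel transport along rays. Its connection is then exactly
$d+\frac12\sum(z_jd\bar z_j-\bar z_jdz_j)$. We cover $M$ by finitely many compact
subsets of such domains $U$, and all estimates are uniform in $y$ on these sets.

Put $t=k^{-1/2}$ and $v=tX$. We identify a function $u(X)$ with the local section
$\kappa_y(v)\mapsto k^{n/2}u(v/t)$. This preserves $L^2$ norms. Since $\mu$ is a
Lebesgue measure in the chart,
\begin{equation}\label{eq:H}
H_k=-\tfrac12\sum_{i,l}(D_i+t\Gamma_i)g^{il}(D_l+t\Gamma_l)+V+t^2V'
=\sum_{|J|\leq2}c_J(y,tX,t)D^J .
\end{equation}
Here the $D_i$ are constant linear combinations of the $a_j,a_j^*$, the $\Gamma_i$
are the connection matrices of $A$, and all coefficients are evaluated at $v=tX$.
The matrices $c_J(y,v,t)$ are analytic in $(y,v)$ and polynomial in $t$.

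Taylor expansion turns \eqref{eq:H} into a formal series $\sum t^r\Box_r$, with
\begin{equation}\label{eq:Box}
\Box_r=\sum_{|J|\leq2}\ \sum_{|\ga|\leq r}c_{r,J,\ga}(y)X^\ga D^J,\qquad
\sum_{J,\ga}|c_{r,J,\ga}(y)|\leq C^{r+1}.
\end{equation}
This bound persists for $y$ in a complex neighborhood. As \eqref{eq:H} is
invariant under $(X,t)\mapsto(-X,-t)$, the operator $\Box_r$ has parity $(-1)^r$.
The first term is
$$\Box_0=\sum B_{ij}(y)a_i^*a_j+\tfrac12\op{tr}B(y)+V(y),$$
where $B=(B_{ij})$ is a Hermitian matrix with eigenvalues $B_j(y)$. It has spectrum
$\Sigma_y$, commutes with $\mathcal N$ and preserves each $\Pol_d$. Since
$\Box_0\geq C^{-1}\mathcal N-C$, we have
\begin{equation}\label{eq:ell}
\sum_{|J|\leq2}\|D^Ju\|\leq C\|(\mathcal N+1)u\|\leq C'(\|\Box_0u\|+\|u\|).
\end{equation}

\subsection{Main estimates}

Fix $\Lambda,\eta>0$, and let $\la\in\C$ satisfy $|\la|\leq\Lambda$ and
$\op{dist}(\la,\Sigma_y)\geq\eta$. The formal inverse $\sum t^rR_r(\la)$ of
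$\sum t^r\Box_r-\la$ is given by $R_0=(\Box_0-\la)^{-1}$ and
\begin{equation}\label{eq:Rr}
R_r=\sum_{\substack{j_1+\dots+j_q=r\\ j_i\geq1}}(-1)^qR_0\,\Box_{j_1}R_0\cdots\Box_{j_q}R_0 .
\end{equation}

\begin{lm}\label{lem:res}
$R_r$ maps $\Pol_d$ to $\Pol_{d+3r}$. For $u\in\Pol_d$ and $|J|\leq2$,
$$\|D^JR_ru\|\leq C^{r+1}(d+r)^{r/2}\|u\| .$$
The operators $R_r$ extend holomorphically to a complex neighborhood of $y$,
independent of $r$ and $d$, with the same bounds.
\end{lm}

\begin{proof}
By \eqref{eq:ell}, $D^JR_0$ is bounded on $L^2$ for $|J|\leq2$. This remains true
at nearby complex points $y'$ by a Neumann series, because
$(\Box_0(y')-\Box_0(y))R_0$ has norm $\bigo(|y'-y|)$. By \eqref{eq:Box}, for
$j\geq1$ the operator $\Box_jR_0$ maps $\Pol_d$ to $\Pol_{d+j+2}\subset\Pol_{d+3j}$
with norm at most $C^j(d+3j)^{j/2}$. So each of the $2^{r-1}$ terms of
\eqref{eq:Rr}, composed with $D^J$, has norm at most $C^{r+1}(d+3r)^{r/2}$ on $\Pol_d$.
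\end{proof}

From now on $N=\lfloor\ep k\rfloor$ and $\chi(X)=\chi_0(tX)$, where $\chi_0$ is a
smooth real cutoff supported in $\{|v|<\tau\}$ and equal to $1$ on
$\{|v|\leq\tau/2\}$. The radius $\tau$ is any sufficiently small number, $\ep$ is
sufficiently small in terms of $\tau$, and $k$ is large. For $u\in\Pol_{12N}$ we
then have
\begin{equation}\label{eq:tail}
\|u\|_{L^2(|tX|\geq\tau/2)}\leq\Bigl(\frac{2t}\tau\Bigr)^N\bigl\||X|^Nu\bigr\|
\leq\Bigl(\frac{C\sqrt\ep}\tau\Bigr)^N\|u\|\leq e^{-N}\|u\| .
\end{equation}

\begin{lm}\label{lem:approx}
Let $u\in\Pol_{7N}$ and $w=\sum_{r\leq N}t^rR_r(\la)u$. Then
$$\|(H_k-\la)\chi w-\chi u\|\leq Ce^{-N}\|u\|.$$
\end{lm}

\begin{proof}
By Lemma \ref{lem:res}, $w\in\Pol_{10N}$ and
$\|D^Jw\|\leq C\sum_r(C\sqrt\ep)^r\|u\|\leq C'\|u\|$ for $|J|\leq2$. The error
equals
$$[H_k,\chi]w+\chi\Bigl(H_k-\sum_{j\leq N}t^j\Box_j\Bigr)w
+\chi\sum_{\substack{j,r\leq N\\ j+r>N}}t^{j+r}\Box_jR_ru .$$
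The first term is controlled by \eqref{eq:tail}, applied to $D^Jw$ for
$|J|\leq1$. The coefficients in the second term are Taylor remainders of the
$c_J$. On the support of $\chi$ they are at most
$C(C(\tau+t))^{N+1}\leq Ce^{-N}$. In the last sum, each term has norm at most
$C(C\sqrt\ep)^{j+r}\|u\|\leq Ce^{-2N}\|u\|$.
\end{proof}

\subsection{Approximation of the Dirac mass}

To compute a Schwartz kernel we would like to take $u$ equal to the Dirac mass. We
show that a Hermite truncation can be used instead. Let $\mathcal E_k$ be the sum
of the eigenspaces of $H_k$ with eigenvalues in $[-\Lambda,\Lambda]$.

\begin{lm}\label{lem:bern}
There exist $r_0,C>0$ such that for $k$ large, every integer $1\leq p\leq k$, every
word of length $|J|\leq p$ and every unit vector $\psi\in\mathcal E_k$,
$$\|D^J\psi\|_{L^2(|tX|\leq r_0)}\leq(C\sqrt p)^{|J|}.$$
\end{lm}

\begin{proof}
We use the nested balls of Morrey and Nirenberg \cite{MN}. If $r_0$ is small and
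$k$ is large, \eqref{eq:ell} holds with $H_k$ in place of $\Box_0$ for all $u$
supported in $\{|tX|\leq2r_0\}$. For $0\leq j\leq p$ set
$$U_j=\{|tX|\leq r_0(2-j/p)\},\qquad M_j=p^{-j/2}\sup\|D^J\psi\|_{L^2(U_j)},$$
the supremum being over $|J|=j$ and all unit vectors $\psi\in\mathcal E_k$. Then
$M_0\leq1$, and $M_1\leq C$ because $t\nabla\psi$ is bounded in $L^2$.

Let $|J|=j\leq p-2$. Choose $\theta$ supported in $U_{j+1}$ and equal to $1$ on
$U_{j+2}$, with $|\partial_X^\ga\theta|\leq(Cpt)^{|\ga|}$ for $|\ga|\leq2$. Note
that $pt\leq\sqrt p$. We apply the elliptic estimate to $\theta D^J\psi$, writing
$$H_k\theta D^J\psi=\theta D^JH_k\psi+[H_k,\theta]D^J\psi
+\theta\sum_{|J'|\leq2}\bigl(c_{J'}[D^{J'},D^J]-[D^J,c_{J'}]D^{J'}\bigr)\psi .$$
Since $H_k\psi\in\mathcal E_k$, the first two terms have norm at most
$Cp^{(j+2)/2}(M_j+M_{j+1})$. The commutator $[D^{J'},D^J]$ is a signed sum of at
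most $2j\leq2p$ words of length at most $j$. The commutator $[D^J,c_{J'}]$ is the
sum, over $1\leq q\leq j$, of $\binom jq$ words of length $j-q$ with coefficients
bounded by $C^{q+1}q!\,t^q$, and $\binom jqq!\,t^q\leq p^{q/2}$. Altogether, for a
new constant $C\geq\max(1,M_1)$,
$$M_{j+2}\leq\sum_{i=0}^{j+1}C^{j+2-i}M_i .$$
By induction $M_j\leq(3C)^j$.
\end{proof}

Take $p$ fixed and apply the Sobolev embedding on $\{|X|\leq1\}$. This shows that
unit vectors of $\mathcal E_k$ satisfy, pointwise on $M$,
\begin{equation}\label{eq:sob}
|\psi|\leq Ck^{n/2},\qquad|\nabla\psi|\leq Ck^{(n+1)/2}.
\end{equation}
We have $h_{\al\be}(0)=(2\pi)^{-n/2}(-1)^{|\al|}$ if $\al=\be$, and
$h_{\al\be}(0)=0$ otherwise. So the Dirac mass at $0$ has the truncations
$$\delta^d=(2\pi)^{-n/2}\sum_{|\al|\leq d}(-1)^{|\al|}h_{\al\al}\in\Pol_{2d}.$$

\begin{lm}\label{lem:dirac}
Let $N\leq d\leq4N$. For unit vectors $\psi\in\mathcal E_k$, viewed as functions of
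$X$, the difference $\psi(0)-\langle\psi,\chi\delta^d\rangle$ is uniformly negligible.
\end{lm}

\begin{proof}
Let $n\leq q\leq k/2$. Choose $\theta$ supported in $\{|tX|\leq r_0\}$ and equal to
$1$ on $\{|tX|\leq r_0/2\}$, with $|\partial_X^\ga\theta|\leq(Cqt)^{|\ga|}$ for
$|\ga|\leq2q$ \cite[Theorem 1.4.2]{Ho}. Lemma \ref{lem:bern} with $p=2q$ and the
Leibniz rule give $\|\mathcal N^q\theta\psi\|\leq(C_1q)^q$, with $C_1\geq1$
independent of $q$. Expand $\theta\psi$ in Hermite functions. By the
Cauchy-Schwarz inequality,
$$|\psi(0)-\langle\theta\psi,\delta^d\rangle|
\leq(C_1q)^q\Bigl(\sum_{|\al|>d}|\al|^{-2q}\Bigr)^{1/2}\leq Cd^n(C_1q/d)^q .$$
This is negligible for $q=\lfloor d/(eC_1)\rfloor$. By \eqref{eq:tail}, we may
replace $\theta$ with $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:loc}]
Apply Lemma \ref{lem:approx} to $u=\delta^Ne$, where $e$ is a unit vector of the
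fiber. The norm of $u$ is $\bigo(k^{n/2})$. Since
$\langle\psi,(H_k-\la)\chi w\rangle=0$, the product $\langle\psi,\chi u\rangle$ is
negligible. By Lemma \ref{lem:dirac}, so is $\psi(y)$. Bounded values of $k$ are
absorbed in the constant.
\end{proof}

Let $\mathcal C$ be the circle with diameter $I$. A normalized eigensection cannot
be negligible everywhere. So we recover the known fact \cite{ChS,Ko1} that, for
large $k$, the distance from $\mathcal C$ to the spectrum of $H_k$ is bounded below.

\section{Symbol of the spectral projector}\label{sec:proj}

\subsection{The section $E$}

The model for $\log E$ is
$\phi^0(z,z')=z\cdot\bar z'-\frac12|z|^2-\frac12|z'|^2$. We extend the dual metric
$g^{-1}$ to a complex bilinear form.

\begin{prop}\label{prop:E}
There is an analytic section $E$ of $L\boxtimes\overline L$ near the diagonal such
that:
\begin{enumerate}
\item[(a)] in the normal chart at any point,
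$\log E=\phi^0(z,z')+\bigo(|z|^3+|z'|^3)$;
\item[(b)] $g_x^{-1}(\nabla_xE,\nabla_xE)=0$ and $g_y^{-1}(\nabla_yE,\nabla_yE)=0$.
\end{enumerate}
These conditions determine $E$ near each point of the diagonal, and
$E(y,x)=\overline{E(x,y)}$.
\end{prop}

Condition (a) does not depend on the choice of normal charts. It says that $E$ is
the parallel transport along the segment from $y$ to $x$, multiplied by
$\exp\bigl(-\frac14\om(x-y,\mathsf j(x-y))+\bigo(|x-y|^3)\bigr)$.

\begin{proof}
In a local unitary frame of $L$, write $\nabla=d-i\vartheta$ and $E=e^\phi$. On the
complexified cotangent bundle of $M^2$, consider
$$p_1=\tfrac12g_x^{-1}(\xi-i\vartheta_x,\xi-i\vartheta_x),\qquad
p_2=\tfrac12g_y^{-1}(\xi'+i\vartheta_y,\xi'+i\vartheta_y).$$
Condition (b) means that $p_1=p_2=0$ on the graph of $d\phi$. The Hamiltonian field
$Y$ of $p_1+p_2$ vanishes on the isotropic manifold
$$Z=\{x=y,\ \xi=i\vartheta_x,\ \xi'=-i\vartheta_y\},$$
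of dimension $2n$.

Let $\zeta_0\in Z$ lie over a real point, and use the normal chart at this point.
The linearization $\mathsf L$ of $Y$ at $\zeta_0$ is the same as for the frozen
metric. It acts on $\xi-i\vartheta$ and $\xi'+i\vartheta$ by the matrices
$\pm i\om g^{-1}$. So its nonzero eigenvalues are the $\pm B_j$, each counted
twice. For the frozen metric $\phi^0$ satisfies (b), and the flow on the graph of
$d\phi^0$ is
\begin{equation}\label{eq:flow}
\frac{dz}{ds}=\frac{d\bar z'}{ds}=0,\qquad
\frac{d\bar z}{ds}=-{}^tB(\bar z-\bar z'),\qquad\frac{dz'}{ds}=B(z-z').
\end{equation}
This flow contracts $z-z'$ and $\bar z-\bar z'$. Hence the graph of $d\phi^0$ is
the sum of $T_{\zeta_0}Z$ and the stable space of $\mathsf L$.

We construct the stable manifold of $Z$ by Perron's method. Let $\mathsf S$ be the
spectral projector of $\mathsf L$ onto its stable space, and let
$c=\frac12\min B_j$. For $\zeta\in Z$ near $\zeta_0$, the map
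$Q_\zeta(u)=Y(\zeta+u)-\mathsf Lu$ vanishes at $0$ and has a small Lipschitz
constant near $0$. So for $u_0$ small in the range of $\mathsf S$, the equation
$$u(s)=e^{s\mathsf L}u_0+\int_0^se^{(s-s')\mathsf L}\mathsf SQ_\zeta(u(s'))\,ds'
-\int_s^\infty e^{(s-s')\mathsf L}(1-\mathsf S)Q_\zeta(u(s'))\,ds'$$
is solved by contraction for the norm $\sup_{s\geq0}e^{cs}|u(s)|$. The solution is
holomorphic in $(\zeta,u_0)$, and $\Psi_s(\zeta,u_0)=\zeta+u(s)$ is a trajectory of
$Y$. As $s\to\infty$, it converges to $\zeta$ together with its derivatives in
$(\zeta,u_0)$.

The flow preserves the symplectic form, and it preserves $p_1$ and $p_2$ because
they Poisson commute. Letting $s\to\infty$, we see that the pullbacks of all three
by $\Psi_0$ vanish. At each real point of $Z$ near $\zeta_0$, the image of
$d\Psi_0$ is the sum of $TZ$ and the stable space. So the image of $\Psi_0$ is a
Lagrangian graph containing $Z$, that is, the graph of some $d\phi$. The function
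$\phi$ is constant on the diagonal, and we choose this constant to be $0$. Then
(a) and (b) hold.

Let $\phi_1,\phi_2$ be two solutions. Subtracting their equations $p_1+p_2=0$ shows
that $\phi_1-\phi_2$ is annihilated by a vector field which vanishes on the
diagonal and has linear part \eqref{eq:flow}. Suppose $\phi_1-\phi_2\neq0$. Its
leading term along the diagonal is a homogeneous polynomial of degree at least $3$
in $z-z'$ and $\bar z-\bar z'$, annihilated by \eqref{eq:flow}. This is
impossible, since \eqref{eq:flow} has only negative eigenvalues on such
polynomials. So $E$ is locally unique, and the local solutions glue. Finally,
$\overline{E(y,x)}$ also satisfies (a) and (b).
\end{proof}

We write $E(\kappa_y(v),y)=e^{\phi_y(v)}$, so that
$\phi_y(v)=-\frac12|v|^2+\bigo(|v|^3)$.

\subsection{Hermite expansion of the kernel}

Set $P_r=\frac i{2\pi}\oint_{\mathcal C}R_r(\la)\,d\la$. Then $P_0=1_I(\Box_0)$, and
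its range is contained in $\{\mathcal N\leq m\}$. Apply $(H_k-\la)^{-1}$ to the
estimate of Lemma \ref{lem:approx} and integrate over $\mathcal C$. We obtain
\begin{equation}\label{eq:Pu}
\Bigl\|\Pi_k\chi u-\chi\sum_{r\leq N}t^rP_ru\Bigr\|\leq Ce^{-N}\|u\|,\qquad u\in\Pol_{7N}.
\end{equation}
By Proposition \ref{prop:symb}, for fixed $u$ this gives an ordinary asymptotic
expansion $\Pi_k\chi u\sim\chi\sum t^rP_ru$ in $L^2$.

For $j\geq1$, the operator $\Box_j$ changes the eigenvalue of $\mathcal N$ by at
most $3j$. On $\{\mathcal N>m\}$, the resolvent $R_0(\la)$ is holomorphic inside
$\mathcal C$. So $P_r$ vanishes on $\{\mathcal N>m+3r\}$, and the matrix-valued
function $u_r=P_r\delta^d$ does not depend on $d\geq m+3r$. It has parity $(-1)^r$.
By Lemma \ref{lem:res},
\begin{equation}\label{eq:ur}
u_r\in\Pol_{2m+9r},\qquad\|u_r\|\leq C^{r+1}r^{r/2},
\end{equation}
and $u_r$ depends holomorphically on $y$ in a fixed complex neighborhood.

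\begin{lm}\label{lem:kernel}
Uniformly with respect to $x$ and $y$,
$$\Pi_k(x,y)=k^n\chi(X)\sum_{r\leq N}t^ru_r(y,X)+\bigo(e^{-k/C}),\qquad x=\kappa_y(tX),$$
where the first term is extended by zero outside the chart.
\end{lm}

\begin{proof}
Take $d=m+3N$. Lemma \ref{lem:dirac} holds for all unit vectors of $\Hilb_k$. So
$\Pi_k\chi\delta^d$ and $k^{-n/2}\Pi_k(\cdot,y)$ differ by a negligible term in
$L^2$. With \eqref{eq:Pu}, this proves the formula in $L^2$ with respect to $x$.

Both kernels have first derivatives in $x$ bounded by a power of $k$. For the left
side this follows from \eqref{eq:sob}. For the right side it follows from the
Sobolev embedding, since the sum is a bounded element of $\Pol_{10N}$. A function
with a negligible $L^2$ norm and a polynomially bounded Lipschitz constant has a
negligible sup norm.
\end{proof}

Since $\tau$ can be taken arbitrarily small, $(\Pi_k)$ satisfies condition i of
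Definition \ref{def:A}.

\subsection{Proof of Theorem \ref{th:proj}}

Let $\mathcal G$ be the space of formal series $\sum_{r\geq0}t^rq_r(y,X)$ whose
coefficients are holomorphic for $y$ in a fixed complex neighborhood and
$X\in\C^{2n}$, and satisfy
\begin{equation}\label{eq:G}
|q_r(y,X)|\leq C^{r+1}r^{r/2}e^{C|X|^2}.
\end{equation}
This space is closed under products. The generating function of the $h_{\al\be}$
is a Gaussian, and Cauchy's inequality on the polydisc with radii
$\sqrt{\al_j},\sqrt{\be_j}$ gives
$|h_{\al\be}(X)|\leq C^{|\al|+|\be|}e^{C|X|^2}$ on $\C^{2n}$. So
$\sum t^ru_r\in\mathcal G$ by \eqref{eq:ur}.

Let $\Phi=\exp(t^{-2}\phi_y(tX))$. The functions $\Phi^{\pm1}$ are holomorphic in
$t$ and bounded by $e^{C|X|^2}$ for $|tX|$ small. By Cauchy's inequality in $t$ and
the bound $|X|^r\leq r^{r/2}e^{|X|^2}$, their Taylor series in $t$ belong to
$\mathcal G$. Their coefficients are polynomials times $\Om^{\pm1}$. Therefore
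$$\rho:=(2\pi)^n\Phi^{-1}\sum t^ru_r=\sum t^rq_r(y,X)$$
belongs to $\mathcal G$, and $q_r$ is a polynomial in $X$ of parity $(-1)^r$.

We return to the variables $\hbar=t^2$ and $v=tX$, in which
$t^rX^\ga=\hbar^{(r-|\ga|)/2}v^\ga$. This gives
$$\rho=\sum_{\ell\in\Z}\hbar^\ell\rho_\ell(y,v),$$
where each $\rho_\ell$ is a formal power series in $v$. We call $r=2\ell+|\ga|$ the
\emph{weight} of $\hbar^\ell v^\ga$. Only nonnegative weights occur in $\rho$.

\begin{lm}\label{lem:order}
$\rho_\ell=0$ for all $\ell<-m$.
\end{lm}

\begin{proof}
Let $\mathcal F$ be the space of series $\sum_{r\geq0}t^rf_r(X)$ where $f_r$ is a
polynomial of degree at most $r+2m$. These are the series that contain no power of
$\hbar$ below $\hbar^{-m}$. Put
$$\widetilde H=\Phi^{-1}\Bigl(\sum t^r\Box_r\Bigr)\Phi,\qquad
\widetilde P=\Phi^{-1}\Bigl(\sum t^rP_r\Bigr)\Phi .$$

We first show that $\widetilde P$ preserves $\mathcal F$. In the variable $v$, the
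operator $e^{-\phi_y/\hbar}H_ke^{\phi_y/\hbar}$ is a combination of
$\hbar^{-1},1,\hbar$ whose coefficients are differential operators independent of
$\hbar$. The coefficient of $\hbar^{-1}$ vanishes by condition (b). So
$\widetilde H$ preserves $\mathcal F$. Its term of weight zero is
$\Om^{-1}\Box_0\Om$. This term and its resolvent do not increase degrees, so they
preserve $\mathcal F$ too. By the Neumann series, the same holds for the formal
resolvent of $\widetilde H$, and hence for $\widetilde P$.

Next, $\widetilde P\rho=\rho$. Indeed $\Pi_k$ fixes $\Pi_k(\cdot,y)$. Expanding both
sides of this identity with \eqref{eq:Pu} and Lemma \ref{lem:kernel} gives
$\sum_{j\leq r}P_ju_{r-j}=u_r$ for every $r$.

Write $\rho=\rho'+\rho''$ with $\rho'=\sum_{\ell<-m}\hbar^\ell\rho_\ell$ and
$\rho''\in\mathcal F$. Suppose that $\rho'$ is not identically zero. Let
$t^rq(y,X)$ be its term of lowest weight, the minimum being taken over all $y$ in
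the chart. All monomials of $q$ have degree greater than $r+2m$. Since
$\widetilde P\rho'-\rho'\in\mathcal F$, the polynomial $q$ is the part of degree
greater than $r+2m$ of $\Om^{-1}P_0(q\Om)$. The latter has degree at most $m$ in
$\bar z$. So $q$ has degree at most $m$ in $\bar z$.

Finally we use symmetry. For bounded $X$ and uniformly in $y$, the series
$\sum t^rq_r(y,X)$ is the asymptotic expansion of $(2\pi/k)^nE^{-k}\Pi_k$ at
$(\kappa_y(tX),y)$. This kernel is Hermitian. Exchanging its two arguments is a
substitution $(y,v)\mapsto(y+\bigo(v),-v+\bigo(v^2))$ which does not involve
$\hbar$. By uniqueness of asymptotic expansions, each $\rho_\ell$ is invariant
under this substitution followed by the adjoint. So the same is true of $\rho'$,
and $q(y,X)=q(y,-X)^*$. Thus $q$ also has degree at most $m$ in $z$. Its total
degree is then at most $2m$, a contradiction.
\end{proof}

The homogeneous part of degree $d$ of $\rho_\ell$ is the part of degree $d$ of
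$q_r$, where $r=d+2\ell$. By \eqref{eq:G} and Cauchy's inequality on
$\{|X|=\sqrt d\}$, it is bounded by $C^{r+d+1}r^{r/2}d^{-d/2}|v|^d$. If $\ell\geq0$,
the inequality $r!\leq2^rd!\,(2\ell)!$ gives $r^{r/2}\leq C^rd^{d/2}\ell!$. If
$\ell<0$, then $r^{r/2}\leq d^{d/2}$. Summing over $d$, we find that all the
$\rho_\ell$ converge on a fixed complex ball, with
$|\rho_\ell|\leq C^{|\ell|+1}|\ell|!$. So $\rho$ is an analytic symbol of order $m$.

It remains to compare two partial sums. Fix $k$ and a real $X$ with
$k^{-1/2}|X|$ small. Consider, for complex $t$ with $|t|\leq ek^{-1/2}$, the functions
$$\sum_{r\leq N}t^ru_r(y,X)\qquad\text{and}\qquad
(2\pi)^{-n}\Phi\sum_{\ell\leq N}t^{2\ell}\rho_\ell(y,tX).$$
Both are holomorphic, because no negative weight occurs, and their Taylor series
agree up to order $N$. For $\ep$ small, both are bounded by $Ck^me^{C|X|^2}$ on the
boundary circle. By the Schwarz lemma, their difference at $t=k^{-1/2}$ is at most
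$Ck^me^{Ck|v|^2-N}$. This is negligible when $C|v|^2\leq\ep/2$.

With Lemma \ref{lem:kernel}, this proves condition ii near each point of the
diagonal. The local symbols glue, because the symbol in condition ii is unique.
Indeed, if $E^ks(\ep,k)$ is negligible near a point of the diagonal, then
$s(\ep,k)$ is negligible on a smaller neighborhood, so $s=0$ there. Hence
$(\Pi_k)\in\A^m$.

For $\ell<0$ we have $\rho_\ell=\bigo(|v|^{-2\ell})$. So
$|\rho(\ep,k)|\leq C(1+k|v|^2)^m$, and the Gaussian bound follows from conditions
i and ii. \qed

\medskip
When $m=0$, we have $\delta^0=(2\pi)^{-n}\Om$ and therefore
\begin{equation}\label{eq:rho0}
\rho_0(y,y)=\varpi_y,
\end{equation}
where $\varpi_y$ is the orthogonal projector of $A_y$ onto $F_y$.

\section{Analytic Berezin-Toeplitz operators}\label{sec:alg}

\begin{prop}\label{prop:comp}
$\A^p\A^q\subset\A^{p+q}$.
\end{prop}

\begin{proof}
Let $S\in\A^p$ and $S'\in\A^q$ have symbols $s$ and $s'$. Their kernels are bounded
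by a power of $k$, so $SS'$ satisfies condition i. Write $E=e^\phi$ near a point
$(y_0,y_0)$. For $(x,y)$ close to this point, the kernel of $SS'$ equals
$$\Bigl(\frac k{2\pi}\Bigr)^{2n}\int e^{k(\phi(x,x')+\phi(x',y))}
s(\ep,k)(x,x')\,s'(\ep,k)(x',y)\,d\mu(x')$$
up to a negligible term, the integral being over a small ball around $y_0$. At
$x=y=y_0$ the phase is $-|x'|^2+\bigo(|x'|^3)$ in the normal chart. So Proposition
\ref{prop:stat} applies. Let $x_c(x,y)$ be the complex critical point and
$\phi'(x,y)$ the critical value.

We claim that $\phi'=\phi$. We have $\partial_x\phi'=(\partial_x\phi)(x,x_c)$ and
$\partial_y\phi'=(\partial_y\phi)(x_c,y)$, so $\phi'$ satisfies (b). The 2-jet of
$\phi'$ at a point of the diagonal depends only on the 2-jet of $\phi$. The function
$\phi^0(z,z'')+\phi^0(z'',z')$ is critical at $z''=z$, $\bar z''=\bar z'$, with value
$\phi^0(z,z')$. So $\phi'$ satisfies (a), and the claim follows from Proposition
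\ref{prop:E}.

Propositions \ref{prop:stat} and \ref{prop:symb} now give condition ii for $SS'$,
with an analytic symbol of order $p+q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, first assertion]
By Proposition \ref{prop:comp} and Theorem \ref{th:proj}, $\T$ is an algebra with
unit $(\Pi_k)$. It is stable under adjoints by the symmetry of $E$. If $f$ is an
analytic symbol of order $p$, then $(f(\ep,k)\Pi_k)\in\A^{m+p}$ by Proposition
\ref{prop:symb}. So $(T_k(f(\ep,k)))\in\T^{2m+p}$.

Let $\Pi_k'$ have the kernel $(k/2\pi)^nE^k\rho(\ep,k)$, cut off near the diagonal.
By condition (b) and Cauchy's inequality, $(H_k\Pi_k')\in\A^m$. The kernel of
$\Pi_k-\Pi_k'$ is negligible, and the kernel of $\Pi_kH_k$ is polynomially bounded
by \eqref{eq:sob}. So $H_k\Pi_k-\Pi_kH_k\Pi_k'$ has a negligible kernel, and
$(H_k\Pi_k)\in\T^{2m}$.
\end{proof}

Note that an endomorphism of $\Hilb_k$ has a negligible norm if and only if it has
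a negligible kernel. One implication holds because $M$ is compact, and the other
follows from \eqref{eq:sob}.

\section{Multipliers}\label{sec:mult}

\subsection{Ground levels}

Assume $m=0$. By Section \ref{sec:alg}, $\T^0$ is an algebra which contains
$(H_k\Pi_k)$, and $(T_k(f(\ep,k)))$ for every $f$ of order $0$. For $S\in\T^0$ with
symbol $s$, define
$$\sigma(S)(x)=\sum_\ell\hbar^\ell\varpi_xs_\ell(x,x)\varpi_x .$$
This is an analytic symbol with values in $\op{End}F$.

\begin{lm}\label{lem:inj}
If $\sigma(S)=0$, then $S$ is negligible.
\end{lm}

\begin{proof}
Suppose that $s$ is not zero near the diagonal. Since its coefficients are
analytic, its Taylor expansion in some family of normal charts has a nonzero term
of lowest weight $t^rq(y,X)$. By Taylor's formula and the bound
$|E|\leq e^{-|v|^2/4}$,
$$S_k(\cdot,y)=(2\pi)^{-n}k^{n/2}t^r\bigl(\chi q\Om+\bigo(t)\bigr)\quad\text{in }L^2 .$$
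As $\Pi_kS_k=S_k$, estimate \eqref{eq:Pu} gives $P_0(q\Om)=q\Om$. So $q$ does not
depend on $\bar z$, and $\varpi q=q$. The term of lowest weight for $S^*$ is
$t^rq(y,-X)^*$. The same argument shows that $q$ does not depend on $z$, and that
$q\varpi=q$. Thus $q=\varpi q(y,0)\varpi$. This vanishes because $\sigma(S)=0$, a
contradiction.
\end{proof}

Let $\mathsf D=-\log|E|^2$. It vanishes to second order on the diagonal, with a
positive transverse Hessian. For $f$ with values in $\op{End}F$, the symbol
$\sigma(T_k(f(\ep,k)))$ is the series
\begin{equation}\label{eq:B}
\B f(x)=(2\pi\hbar)^{-n}\int e^{-\mathsf D(x,y)/\hbar}\,
\varpi_x\rho(x,y)f(y)\rho(y,x)\varpi_x\,d\mu(y).
\end{equation}
In this subsection, such integrals stand for their expansions by Laplace's method.
By \eqref{eq:rho0}, $\B=\op{id}+\bigo(\hbar)$. So $\B$ has a formal inverse, whose
coefficients are differential operators.

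\begin{prop}\label{prop:inv}
$\B^{-1}$ maps analytic symbols to analytic symbols.
\end{prop}

The Neumann series of $\B$ cannot be estimated term by term, because the
coefficient of $\hbar^\ell$ in $\B$ has order $2\ell$. On $\C^n$, for instance,
$\B=e^{\hbar\Delta}$, and $\Delta^\ell$ has size $(2\ell)!$. We first compose $\B$
with an operator of opposite phase, as in Sj\"ostrand's inversion of Fourier
integral operators \cite{Sj}; compare \cite{RSV,DHS}. The product can then be
inverted with the norms used in \cite{Ch}.

\begin{proof}
The statement is local, so we work in coordinates near a point $x_0$ and trivialize
$\op{End}F$. Call a series $\sum\hbar^\ell L_\ell$ of differential operators with
holomorphic coefficients \emph{admissible} if every small complex neighborhood $W$
of $x_0$ contains another one $W'$ such that
$$\sup_{W'}|L_\ell f|\leq C^{\ell+1}\ell!\sup_W|f|$$
for all $\ell$ and all holomorphic $f$. Admissible series are closed under
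composition and preserve germs of analytic symbols.

Write \eqref{eq:B} as
$\hbar^{-n}\int e^{-\mathsf D(x,y)/\hbar}c_0(x,y,\hbar)f(y)\,dy$, where $c_0$ is a
matrix-valued analytic symbol. Define
$$\B'f(y)=\hbar^{-n}\int_{\R^{2n}}e^{\mathsf D(y+iu,y)/\hbar}f(y+iu)\,du .$$
By Proposition \ref{prop:stat}, $\B$ and $\B'$ are admissible, with invertible
leading coefficients. So $Q=\B\B'=\sum\hbar^\ell Q_\ell$ is admissible and $Q_0$ is
an invertible matrix. Since $\B^{-1}=\B'Q^{-1}$, it suffices to show that $Q^{-1}$
is admissible.

We claim that $Q_\ell$ has order at most $\ell$. Let
$\Theta=\mathsf D(x',y)-\mathsf D(x,y)$. For any power series $c(x,y,x',\hbar)$ in
$\hbar$ with holomorphic coefficients, put
$$Q[c]f(x)=\hbar^{-2n}\iint e^{\Theta/\hbar}c(x,y,x',\hbar)f(x')\,du\,dy,\qquad x'=y+iu .$$
For real $x$ we have $\op{Re}\Theta\leq-(|u|^2+|y-x|^2)/C$ near $(y,u)=(x,0)$. So
Laplace's method applies, and $Q=Q[c_0]$.

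The derivative $\partial_y\Theta$, taken with $x'$ fixed, vanishes when $x'=x$, and
the matrix $\partial_x\partial_y\mathsf D$ is invertible at $(x_0,x_0)$. Hence there
are holomorphic functions $\Xi_{jl}$ such that
$$x_j'-x_j=\sum_l\Xi_{jl}\,\partial_{y_l}\Theta .$$
In the variables $(y,u)$, the derivative in $y_l$ with $x'$ fixed is
$\partial_{y_l}+i\partial_{u_l}$. So we may integrate by parts, and the derivative
does not fall on $f(x')$. This gives
$$\bigl[Q[c],x_j\bigr]=Q[(x_j'-x_j)c]=-\hbar\,Q\Bigl[\sum_l\partial_{y_l}(\Xi_{jl}c)\Bigr].$$
Thus every $(\ell+1)$-fold commutator of $Q$ with coordinate functions is
$\bigo(\hbar^{\ell+1})$. This proves the claim.

We can now write
$$Q_0^{-1}Q=\op{id}-\sum_{\ell\geq1}\hbar^\ell K_\ell,\qquad
K_\ell=\sum_{|\ga|\leq\ell}K_{\ell,\ga}\frac{\partial^\ga}{\ga!}.$$
The coefficient $K_{\ell,\ga}(x)$ is obtained by applying $K_\ell$ to
$(\cdot-x)^\ga$ and evaluating at $x$. So admissibility gives
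$|K_{\ell,\ga}|\leq C^\ell\ell!$ near $x_0$. Let $\|\cdot\|_{s,s'}$ denote the
operator norm from bounded holomorphic functions on the polydisc of radius $s$
about $x_0$ to those on the polydisc of radius $s'$. For small $s'<s$, Cauchy's
inequality gives
$$\|K_\ell\|_{s,s'}\leq(C\ell)^\ell(s-s')^{-\ell}.$$
Let $\ell=\ell_1+\dots+\ell_q$, and divide $[s',s]$ into intervals of lengths
proportional to the $\ell_i$. We obtain the same bound for
$K_{\ell_1}\cdots K_{\ell_q}$. The coefficient of $\hbar^\ell$ in $Q^{-1}Q_0$ is a
sum of $2^{\ell-1}$ such products. So $Q^{-1}$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}, second assertion]
Let $S\in\T^0$. By Proposition \ref{prop:inv}, $f=\B^{-1}\sigma(S)$ is an analytic
symbol. The family $S_k-T_k(f(\ep,k))$ belongs to $\T^0$ and lies in the kernel of
$\sigma$. By Lemma \ref{lem:inj}, it is negligible. The converse was proved in
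Section \ref{sec:alg}, and $f$ is unique because $\B$ is injective.
\end{proof}

\subsection{A higher level}

We prove the third assertion of Theorem \ref{th:main}. Let $M=(\R/2\pi\Z)^2$ with
$$\om=\frac{dx_1\wedge dx_2}{2\pi},\qquad g=\frac{dx_1^2+dx_2^2}{2\pi}.$$
Take $A$ trivial and $V=V'=0$. Sections of $L^k$ are the functions on $\R^2$ which
are $2\pi$-periodic in $x_2$ and satisfy $\psi(x_1+2\pi,x_2)=e^{ikx_2}\psi(x_1,x_2)$.
The connection is $d-\frac{ik}{2\pi}x_1dx_2$. We choose $I=[1,2]$, so that $m=1$.

By Fourier expansion in $x_2$, the space $\Hilb_k$ has the orthogonal basis
$$\psi_q=\sum_{q'\equiv q\ (\mathrm{mod}\ k)}e^{iq'x_2}\,
h\Bigl(\sqrt{\tfrac k{2\pi}}\bigl(x_1-\tfrac{2\pi q'}k\bigr)\Bigr),\qquad q\in\Z/k\Z,$$
where $h(x)=xe^{-x^2/2}$. Define $W\psi_q=e^{2\pi iq/k}\psi_q$ and $\hbar=1/k$. The
Fourier transform of $h^2$ gives
$$T_k(e^{ijx_1})=\la_jW^j,\qquad\la_j=(1-\pi j^2\hbar)\,e^{-\pi j^2\hbar/2}.$$
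A Fourier mode $e^{i(j'x_1+lx_2)}$ has no diagonal matrix element unless $k$ divides
$l$. So for any analytic symbol $s$ and any fixed $j$,
$$k^{-1}\op{tr}\bigl(W^{-j}T_k(s(\ep,k))\bigr)=\la_j\,\hat s_j(\ep,k)+\bigo(k^{-\infty}),$$
where $\hat s_j$ is the series of the Fourier coefficients of index $(j,0)$ of $s$.

Let $f=\sum_{j\geq1}e^{-j}e^{ijx_1}$ and $f'=e^{ix_1}$. Suppose that
$T_k(f)T_k(f')=T_k(s(\ep,k))+\bigo(k^{-\infty})$. Multiplying by $W^{-j-1}$ and
taking traces, we get the identity of formal series
$\la_{j+1}\hat s_{j+1}=e^{-j}\la_j\la_1$ for every $j\geq1$. Equivalently,
$$\frac{1-\pi j^2\hbar}{1-\pi(j+1)^2\hbar}=\frac{e^je^{-\pi j\hbar}}{1-\pi\hbar}\,\hat s_{j+1}.$$
Compare the coefficients of $\hbar^j$. On the left it is
$\pi(2j+1)(\pi(j+1)^2)^{j-1}\geq j^{2j-2}$. On the right it is at most $C^{j+1}j!$,
because $s$ is an analytic symbol and the coefficients of $e^{-\pi j\hbar}$ are
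bounded by $e^{\pi j}$. This is impossible for large $j$. \qed

\section{Appendix}

The first statement collects elementary properties of partial sums. Assertions 1
and 2 are proved in the appendix of \cite{Ch} for symbols of order $0$, and the
general case follows by shifting indices. In a normed space, an analytic symbol is
a series with $\|s_\ell\|\leq C^{|\ell|+1}|\ell|!$.

\begin{prop}\label{prop:symb}
The following hold for $\ep>0$ small enough.
\begin{enumerate}
\item If $s$ is an analytic symbol, then $s(\ep,k)$ has the asymptotic expansion
$\sum k^{-\ell}s_\ell$. Decreasing $\ep$ changes it by a negligible term.
\item If $\beta$ is an analytic symbol of bounded bilinear maps and $s,s'$ are
analytic symbols, then $s''=\beta(s,s')$ is an analytic symbol, and
$\beta(\ep,k)(s(\ep,k),s'(\ep,k))-s''(\ep,k)$ is negligible. The same holds for
linear maps.
\item If $\|u_r\|\leq C^{r+1}r^{r/2}$, then $\sum_{r\leq\ep k}k^{-r/2}u_r$ has the
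asymptotic expansion $\sum k^{-r/2}u_r$.
\end{enumerate}
\end{prop}

Assertion 3 follows from the inequality
$(r/k)^{r/2}\leq(r/k)^{r'/2}\ep^{(r-r')/2}$ for $r'\leq r\leq\ep k$.

The second statement is the analytic stationary phase theorem with parameters
\cite[Th\'eor\`eme 2.8, Remarque 2.10]{Sj}.

\begin{prop}\label{prop:stat}
Let $\Theta(\zeta,u)$ be holomorphic near $(\zeta_0,0)\in\C^d\times\C^{2n}$. Assume
that at this point $\Theta=0$, $\partial_u\Theta=0$ and $\op{Re}\partial_u^2\Theta$
is negative definite. Let $u_c(\zeta)$ be the critical point and $\Theta_c(\zeta)$
the critical value. Let $\mathbb B\subset\R^{2n}$ be a small closed ball centered
at $0$, and let $W$ be a complex neighborhood of $\mathbb B$.

Then there are differential operators $L_\ell$ in $u$, with coefficients
holomorphic in $\zeta$ and with $L_0$ a nonvanishing function, such that the
following holds. For $\zeta$ near $\zeta_0$ and $f$ holomorphic on $W$ with
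$|f|\leq1$, we have $|L_\ell f(u_c)|\leq C^{\ell+1}\ell!$. For $\ep$ small enough,
uniformly in $\zeta$ and $f$,
$$k^n\int_{\mathbb B}e^{k\Theta}f\,du
=e^{k\Theta_c}\Bigl(\sum_{\ell\leq\ep k}k^{-\ell}L_\ell f(u_c)+\bigo(e^{-k/C_\ep})\Bigr).$$
\end{prop}

\end{document}
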